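\documentclass[reprint, amsmath, amssymb, aps, pra]{revtex4-2}
\usepackage{hyperref}

\begin{document}

\title{Activated freeze-out of quench-induced currents in superfluid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We have derived the winding number distribution left by a slow quench of a thin superfluid ring, using the full nonlinear stochastic Landau-Ginzburg equation at fixed noise strength. In this regime the Kibble-Zurek freeze-out would fall inside the fluctuation region, and the linearized theory used to interpret recent experiments does not apply. With the circumference $L$ and quench time $\tau$ measured in Ginzburg units, we prove that as $\tau\to\infty$ the distribution approaches a discrete Gaussian with variance parameter $v=L/[2\pi^2(3\ln\tau)^{2/3}]$, for all rings with $L\geq1$ and $\ln L\ll\ln\tau$. The result contains no adjustable parameter. For large $v$ the mean square winding number is asymptotic to $v$, so Zurek's random-walk statistics hold while the power law in the quench time is replaced by a logarithm. For smaller $v$ the same distribution describes the entire finite-size crossover.
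\end{abstract}

\maketitle

\section{Introduction}

When a ring-shaped gas is cooled into a superfluid state, the phase of the order parameter must close on itself, and it can do so after winding any integer number $w$ of times. The gas may therefore end up circulating although it was at rest in the normal phase. In the Kibble-Zurek mechanism (KZM) the ring breaks into independent domains, and the phase performs a random walk from one domain to the next~\cite{Kibble,Zurek}. The mean square winding number then decays as a power of the quench time, with an exponent $\sigma$ set by the universality class of the transition.

Spontaneous currents have been observed in superconducting rings~\cite{Kirtley,Monaco}, in a Bose gas~\cite{Corman}, and in a Fermi gas~\cite{Allman}. In the last of these experiments, Allman, Sabharwal and Wright measured $\sigma=0.24(2)$ for their fastest quenches, close to the mean-field value $1/4$ and below the three-dimensional XY value $1/3$. Slower quenches showed a steeper decline. They modeled both regimes by numerically sampling a linearized one-dimensional stochastic Landau-Ginzburg equation (SLGE), stopped at a time that had to be chosen by hand. They also estimated that their freeze-out occurs deep inside the critical region, where linearization is not justified.

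Other analytical treatments of quenched rings also rely on a Gaussian field~\cite{Weir}, which is appropriate when the order parameter grows out of weak noise~\cite{Lythe}. The nonlinear equation has been studied by simulation~\cite{Das,Weir,Berger}. A different picture was put forward by Kirtley, Tsuei and Tafuri, who explained the flux trapped in thin-film rings with a rate model in which activated vortices keep changing $w$ long after the Kibble-Zurek time~\cite{Kirtley}. That work is the closest precedent for ours, and we take the physical idea of an activated freeze-out from it. Logarithmic dependence on the cooling time is also familiar from glassy systems and simulated annealing~\cite{Huse,HKS}. Rigorous results are available for the equilibrium winding number, its lifetime and the relaxation time in the periodic XY chain at constant temperature~\cite{Cosco,Caputo}. We are not aware of an earlier derivation of the slow-quench distribution from the nonlinear field equation, which is what we provide here.

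In Sec.~\ref{sec:compare} we identify the regime in which the linearized model fails. Section~\ref{sec:methods} specifies the quench protocol and the tools we use. We state the distribution in Sec.~\ref{sec:results} and discuss its consequences and limitations. The proof is given in Sec.~\ref{sec:proof}, and Sec.~\ref{sec:conclusion} is a brief summary.

\section{Comparing Linear and Nonlinear Quenches}\label{sec:compare}

The model of Ref.~\cite{Allman} is $\partial_t\psi=(t/t_\alpha+\partial_\theta^2-b|\psi|^2)\psi+\zeta$, where $\zeta$ is complex white noise of strength $D$ and we have written the saturating nonlinearity with $b>0$. Let $g=(bD/4)^{1/3}$. Measuring angle, time and field in the Ginzburg units $1/g$, $1/g^2$ and $g/\sqrt b$ gives
\begin{equation}\label{SLGE}
\partial_t\psi=\left[a(t)+\partial_x^2-|\psi|^2\right]\psi+\zeta,\qquad a(t)=t/\tau,
\end{equation}
with $\langle\zeta^*(x,t)\zeta(x',t')\rangle=4\delta(x-x')\delta(t-t')$ and $\langle\zeta\zeta\rangle=0$. Two parameters remain, the circumference $L=2\pi g$ and the quench time $\tau=g^4t_\alpha$. Equation~\eqref{SLGE} is the Langevin dynamics, at unit temperature, of the free energy
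\begin{equation}
F_a=\int_0^L\!\left(\tfrac12|\psi'|^2+V\right)dx,\qquad V=\tfrac14(|\psi|^2-a)^2 .
\end{equation}

In these units the fluctuation region is the range where $|a|$ is of order one or less, and the KZM places the freeze-out at $|a|\sim\tau^{-1/2}$. For $\tau\ll1$ the ramp crosses the fluctuation region before the cubic term can act, and linearization is natural. For $\tau\gg1$ the Kibble-Zurek time lies well inside that region. At fixed temperature and interaction strength, every sufficiently slow quench is of the second kind.

Two energies control the ring once $a\gg1$. They are the kinetic energy of a current and the Langer-Ambegaokar barrier to a phase slip~\cite{LA,MH},
\begin{equation}
K(w)=\frac{2\pi^2aw^2}{L},\qquad \Delta(a)=\frac{(2a)^{3/2}}{3}.
\end{equation}
Following Ref.~\cite{Kirtley}, one may guess that $w$ stays in equilibrium until $\tau e^{-\Delta}\approx1$, which happens at
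\begin{equation}\label{af}
a_f=\tfrac12(3\ln\tau)^{2/3},\qquad \Delta(a_f)=\ln\tau .
\end{equation}
This guess is not a derivation. It assumes that the field has no slower relaxation process, although the ring contains a diverging number of healing lengths. It also assumes that the ramp does not disturb the distribution of $w$ while the phase slips are dying out. Both points are established below, without reducing the dynamics to a rate equation.

\section{Theoretical Methods}\label{sec:methods}

The ring starts in equilibrium at $a_i\leq0$ and is ramped to $a_e$, where $w$ is recorded. We write $P(A)$ for the probability that the recorded value lies in a set $A$ of integers. We take $\tau\to\infty$ with $L\geq1$ and
\begin{equation}\label{conditions}
\max(L,|a_i|,a_e)=\tau^{o(1)},\qquad \liminf a_e/a_f>1 .
\end{equation}
The first condition allows $L$ to be fixed or to grow, for example like any power of $\ln\tau$. The second says that the ramp goes deep enough for currents to be persistent.

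The letter $C$ denotes absolute constants and $c$ denotes positive constants independent of $\tau$. We write $X\lesssim Y$ for $X\leq\tau^{o(1)}Y$, uniformly in $a$, $w$ and $A$, so that $\lesssim$ absorbs powers of $L$ and $a$. A quantity is \emph{negligible} if it is $O(\tau^{-c})$. Norms and gradients refer to $L^2$ of the ring unless marked otherwise.

We use the following standard facts. At fixed $a$ the dynamics is reversible with respect to the Gibbs measure $\mu_a\propto e^{-F_a}$, defined as the planar Brownian loop measure weighted by $\exp(-\int V)$~\cite{DPZ}. The generator obeys $-\mu_a(f\mathcal L_ah)=\mu_a(\nabla f\cdot\nabla h)$, and we set $\mathcal E(f)=\mu_a(\|\nabla f\|^2)$. If a free energy has Hessian at least $\lambda>0$ on a convex set, the Gibbs measure on that set satisfies the Brascamp-Lieb inequality $\mathrm{Var}f\leq\langle\|\nabla f\|^2\rangle/\lambda$~\cite{BL}.

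The partition function is $Z=\mathrm{Tr}\,e^{-LH}$, where $H=-\frac12\nabla_\psi^2+V$ acts on functions on the plane~\cite{SSF}. Trial functions show that its lowest eigenvalue obeys $E_0\leq C(1+a^2)$ for all $a$, and $E_0\leq C\sqrt a$ for $a\geq1$. The Golden-Thompson bound~\cite{Simon} gives $\mathrm{Tr}\,e^{-H/2}\leq\pi^{-1}\int e^{-V/2}d^2\psi\leq C$. Since $Z\geq e^{-LE_0}$, the density of $\mu_a$ relative to the Gaussian field of unit mass is at most $e^{CL(1+a^2)}$. The H\"older norm of exponent $1/3$, including the supremum, therefore satisfies
\begin{equation}\label{tail}
\mu_a(\|\psi\|_{1/3}>r)\leq\exp\left[CL(1+a^2)-r^2/C\right].
\end{equation}
It follows that every fixed moment of $M=\frac12\|\psi\|^2$ is $\lesssim1$. We can also fix a single $R\lesssim1$ for which $\mu_a(\|\psi\|_{1/3}>R)\leq e^{-2\Delta(a_e)}$ throughout the ramp.

We follow the quench backward from the measurement. Let $u_t(\psi)\in[0,1]$ be the probability of recording $w\in A$, given the field $\psi$ at time $t$. It solves $\partial_tu=-\mathcal L_au$. The Hessian of $F_a$ is at least $-a$, so the Bismut-Elworthy formula~\cite{Cerrai} gives $\sup\|\nabla u_t\|\leq C(1+|a|)^{1/2}$ whenever at least one unit of time remains.

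Let $\chi$ be a fixed bounded Lipschitz function of $\psi$, and let $m=\chi^2\mu_a/\mu_a(\chi^2)$. Since $\partial_aF_a=-M$ up to a constant, integration by parts gives
\begin{align}
\frac{d}{dt}m(u)&=\frac{2\mu_a(\chi\nabla\chi\cdot\nabla u)}{\mu_a(\chi^2)}+\frac{\mathrm{Cov}_m(M,u)}{\tau},\label{id1}\\
\frac{d}{dt}m(u^2)&=2m(\|\nabla u\|^2)+\frac{4\mu_a(u\chi\nabla\chi\cdot\nabla u)}{\mu_a(\chi^2)}\nonumber\\
&\quad+\frac{\mathrm{Cov}_m(M,u^2)}{\tau}.\label{id2}
\end{align}
Our central object is $y(a)=\mu_a(u)$, the probability of recording $w\in A$ if the ring were in equilibrium at $a$. In particular $y(a_i)=P(A)$. Taking $\chi=1$ in Eq.~\eqref{id1}, and integrating Eq.~\eqref{id2} over the ramp, we obtain
\begin{equation}\label{master}
\frac{dy}{da}=\mathrm{Cov}_{\mu_a}(M,u),\qquad\int_{a_i}^{a_e}\mathcal E(u)\,da\lesssim\frac1\tau .
\end{equation}
These relations reduce the quench problem to inequalities for the equilibrium measure.

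\section{Results and Discussion}\label{sec:results}

Define the discrete Gaussian distribution
\begin{equation}\label{Gamma}
\Gamma(w)=\frac{e^{-w^2/2v}}{\sum_{n\in\mathbb Z}e^{-n^2/2v}},\qquad v=\frac{L}{2\pi^2(3\ln\tau)^{2/3}},
\end{equation}
whose exponent is $K(w)$ evaluated at $a_f$. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Assume Eq.~\eqref{conditions}. For every $0<\delta<1$ there is a $c>0$ such that, for all sufficiently large $\tau$ and every set $A$ of integers,}
\begin{equation}\label{main}
e^{-\delta}\Gamma(A)^{1+\delta}-\tau^{-c}\leq P(A)\leq e^{\delta}\Gamma(A)^{1-\delta}+\tau^{-c}.
\end{equation}

Because $\delta$ is arbitrary, $\sup_A|P(A)-\Gamma(A)|\to0$. The final current thus has the equilibrium statistics of the single point $a_f$, whatever the values of $a_i$ and $a_e$.

The mean square requires a cutoff. A field driven by white noise is as rough as Brownian motion, whose winding has no second moment~\cite{Spitzer}. As in any measurement of finite resolution, we count only $|w|\leq w_{\max}$, where $w_{\max}$ is any number with $L\leq w_{\max}=\tau^{o(1)}$. Then
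\begin{equation}\label{variance}
\langle w^2\rangle=[1+o(1)]\sum_ww^2\,\Gamma(w)
\end{equation}
whenever $v$ is bounded away from zero. To see this, write $\langle w^2\rangle=\sum_{n\geq1}(2n-1)P(n\leq|w|\leq w_{\max})$ and apply Eq.~\eqref{main} to each term. The additive errors sum to $w_{\max}^2\tau^{-c}$, which is negligible. We also have $\Gamma(|w|\geq n)\leq2e^{-n^2/2v}$, and $|z^{1\pm\delta}-z|\leq C\delta\sqrt z$ for $z\in[0,1]$ and $\delta\leq1/4$. The remaining error is therefore at most $C\delta(1+v)$. The cutoff does not affect the sum over $\Gamma$, since $L^2/v\to\infty$.

There are three regimes. For $L\gg(\ln\tau)^{2/3}$, the variable $w/\sqrt v$ becomes a standard normal variable and
\begin{equation}\label{large}
\langle w^2\rangle=[1+o(1)]\frac{L}{2\pi^2(3\ln\tau)^{2/3}} .
\end{equation}
This is Zurek's random-walk regime, with Gaussian statistics and a variance proportional to the circumference, but with no power law in $\tau$. For $L$ of order $(\ln\tau)^{2/3}$, Eqs.~\eqref{Gamma} and \eqref{variance} give the finite-size crossover. Here the histogram obeys $P(2)/P(0)=[P(1)/P(0)]^4$ in the limit, a relation that can be tested without knowing any microscopic parameter. For $L\ll(\ln\tau)^{2/3}$, currents are rare. Since $1/v=o(\ln\tau)$, the additive error in Eq.~\eqref{main} is still unimportant, and the same sum gives
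\begin{equation}\label{small}
\ln\langle w^2\rangle=-[1+o(1)]\frac{\pi^2(3\ln\tau)^{2/3}}{L}.
\end{equation}

The contrast with the linearized model is large. There the noise strength drops out, the distribution depends only on $t_\alpha\propto\tau/L^4$, and currents disappear as $t_\alpha\to\infty$~\cite{Allman,Weir}. Every quench covered by our theorem has $t_\alpha\to\infty$, yet Eq.~\eqref{large} shows that $\langle w^2\rangle$ can be arbitrarily large. The finite-size fall-off begins at $\ln\tau\propto L^{3/2}$ rather than at $\tau\propto L^4$. The noise strength matters as well, since $v=(bD/4)^{1/3}/[\pi(3\ln\tau)^{2/3}]$. The exponent doubling and exponential damping discussed for small rings~\cite{Monaco,Weir} can hold in this model only over an intermediate range of quench times.

The proof uses the linearity of the ramp only through $da/dt=\tau^{-1+o(1)}$. The theorem therefore also covers smooth nonlinear ramps that obey this condition uniformly.

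We emphasize what has not been shown. The result is asymptotic, its corrections may vanish slowly, and it does not cover rings whose length grows like a fixed power of $\tau$. It concerns a single overdamped one-dimensional ring, and it does not derive the measured value $\sigma=0.24(2)$. It does bear on how such measurements are read. The logarithmic slope of $v$ has magnitude $2/(3\ln\tau)$, so an exponent fitted in this regime drifts with the fitting window and is not a critical exponent. The nonlinearity also makes the slow-quench decline gentler than the linearized prediction, whereas the decline observed in Ref.~\cite{Allman} was sharper. This suggests a cause outside the single-ring model, such as the inter-ring coupling proposed there.

\section{Activated Freeze-Out}\label{sec:proof}

We now prove the theorem. We first derive four equilibrium estimates and then apply them along the ramp, as summarized in Table~\ref{table}. Fix $\delta\leq1/10$ small enough that $a_\pm=(1\pm\delta)a_f$ lie below $a_e$, and then fix $\eta>0$ sufficiently small compared with $\delta^2$. An absolute constant $\kappa\in(0,1/2)$ is chosen in the fourth estimate. It suffices to prove Eq.~\eqref{main} with $C\delta$ in place of $\delta$.

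The first three estimates concern a fixed $a$ with $\kappa a_f\leq a\leq a_e$, and we write $\mu=\mu_a$. In this range $\Delta\geq\kappa^{3/2}\ln\tau$. Every factor $\tau^{o(1)}$ is therefore $e^{o(\Delta)}$, and $e^{-c\Delta}$ is negligible.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lll}
Stage & Range of $a$ & Main estimate\\
\hline
Normal phase & below $-1$ & convexity\\
Fluctuation region & $-1$ to $\kappa a_f$ & Eq.~\eqref{crude}\\
Frequent phase slips & $\kappa a_f$ to $a_-$ & Eq.~\eqref{gap}\\
Freeze-out & $a_-$ to $a_+$ & Eqs.~\eqref{poincare}, \eqref{meanM}\\
Persistent current & above $a_+$ & Eqs.~\eqref{bad}, \eqref{poincare}\\
\end{tabular}
\end{ruledtabular}
\caption{Stages of the quench and the equilibrium estimates that control them.}
\label{table}
\end{table}

\medskip
\noindent\textit{Amplitude fluctuations.} Write $\rho=|\psi|$ and define
\begin{equation}
S(\rho)=\left|\int_{\sqrt a}^{\rho}\!\sqrt{2V}\,d\rho'\right|=\frac{(\rho-\sqrt a)^2(\rho+2\sqrt a)}{3\sqrt2}.
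\end{equation}
Then $2S(0)=\Delta$ and $S\leq2V/\sqrt a$. We use Agmon's method~\cite{Agmon} with the weight $S_\eta=(1-\eta)S$, which obeys $\frac12|\nabla S_\eta|^2\leq(1-\eta)V$. Let $\phi_n$ be a real normalized eigenfunction of $H$ with energy $E_n$. Multiplying the eigenvalue equation by $e^{2S_\eta}\phi_n$ and integrating by parts gives
\begin{equation}
\int(\eta V-E_n)e^{2S_\eta}\phi_n^2\leq0 .
\end{equation}
(One first truncates $S_\eta$ at a finite height and removes the truncation at the end.) The region $\eta V>2E_n$ thus contributes no more to $\int e^{2S_\eta}\phi_n^2$ than its complement does. Hence this integral is at most $2e^{sE_n}$, with $s=8/(\eta\sqrt a)\leq1/2$. At any point $x$,
\begin{equation}
\mu\big(e^{2S_\eta(\rho(x))}\big)\leq\frac{2\,\mathrm{Tr}\,e^{-(L-s)H}}{Z}\leq2e^{E_0}\,\mathrm{Tr}\,e^{-H/2},
\end{equation}
which is $e^{o(\Delta)}$.

When $\|\psi\|_{1/3}\leq R$, the value of $\rho$ at any point is within $1$ of its value at a point of a grid with spacing $R^{-3}$. The grid has $\lesssim1$ points. Define the sets
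\begin{align*}
G_\delta&=\{|\rho/\sqrt a-1|\leq\delta\text{ everywhere}\},\\
B&=\{\min\rho<2\}\cup\{\|\psi\|_{1/3}>R\}.
\end{align*}
Since $2S(3)=\Delta-O(a)$, Markov's inequality and a union bound over the grid give
\begin{equation}\label{bad}
\mu(B)\leq e^{-(1-2\eta)\Delta},\qquad\mu(G_\delta^c)\leq e^{-\delta^2\Delta/C}.
\end{equation}
The second bound also holds with any smaller fixed number in place of $\delta$.

\medskip
\noindent\textit{Relaxation at fixed winding number.} Let $p(w)$ be the $\mu$-probability that $\psi\in G_\delta$ and has winding number $w$, and let $\mu^w$ be $\mu$ conditioned on this event. Write $\psi=\rho e^{i\theta}$, $I(x)=\int_0^x\rho^{-2}$ and $I=I(L)$. By the skew-product representation of planar Brownian motion~\cite{RY}, the amplitude in this sector is a one-dimensional Brownian loop, confined to $G_\delta$ and weighted by $e^{-U}$, where
\begin{equation}\label{U}
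U=\int\Big(V-\frac1{8\rho^2}\Big)dx+\frac12\ln I+\frac{2\pi^2w^2}{I}.
\end{equation}
The omitted normalization does not depend on $w$. Given $\rho$, the phase is
\begin{equation}\label{phase}
\theta(x)=\theta_0+Y(x)+[2\pi w-Y(L)]\frac{I(x)}{I},
\end{equation}
where $Y(x)=\int_0^x\rho^{-1}dW$. Here $\theta_0$ is uniform, $W$ is a Brownian motion, and both are independent of $\rho$.

On $G_\delta$ the ratio $L/(aI)$ lies between $(1-\delta)^2$ and $(1+\delta)^2$, so
\begin{equation}\label{weights}
p(w)/p(0)=e^{-[1+O(\delta)]K(w)},
\end{equation}
and this ratio lies between $e^{-2K}$ and $e^{-K/2}$. The sums of $e^{-K/4}$ and $e^{-2K}$ over $w$ differ by a bounded factor. Therefore
\begin{equation}\label{expmoment}
1/p(0)\lesssim1,\qquad\sum_wp(w)e^{K(w)/4}\leq C .
\end{equation}
We call $w$ \emph{admissible} if $K(w)\leq\eta\Delta$. The admissible values form an interval of length $\lesssim1$, each has $p(w)\geq e^{-3\eta\Delta}$, and the other values have negligible total weight.

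For admissible $w$ the functional $U$ is uniformly convex on the convex set of amplitudes allowed by $G_\delta$. Indeed, $V''\geq1.4a$, and the second derivative of $-1/8\rho^2$ is $O(a^{-2})$. The term $\ln I$ is convex because $\rho^{-2}$ is log-convex. The Hessian of the last term is at least $-Cw^2/L^2\geq-C\sqrt a$. The Hessian of $U$ is thus at least $a$, and the Brascamp-Lieb inequality applies to $\rho$ with $\lambda=a$.

We claim that for admissible $w$
\begin{equation}\label{poincare}
\mathrm{Var}_{\mu^w}f\lesssim\mu^w(\|\nabla f\|^2).
\end{equation}
Given $\rho$, the phase is a uniform constant plus a Gaussian field whose covariance has trace at most $LI$. The Poincar\'e inequalities on the circle and for Gaussian measures then bound the conditional variance of $f$ by $\tau^{o(1)}\,\mathbb E[\|\nabla f\|^2|\rho]$.

It remains to bound the variance of $\bar f(\rho)=\mathbb E[f|\rho]$. Vary $\rho$ in a direction $h$ at fixed $W$ and $\theta_0$. In Eq.~\eqref{phase} we have $\partial_hY(x)=-\int_0^xh\rho^{-2}dW$ and $\partial_hI(x)=-2\int_0^xh\rho^{-3}$. The It\^o isometry gives $\mathbb E[\|\partial_h\psi\|^2|\rho]\lesssim\|h\|^2$. By the Cauchy-Schwarz inequality,
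\begin{equation}
|\partial_h\bar f|^2\lesssim\|h\|^2\,\mathbb E[\|\nabla f\|^2|\rho].
\end{equation}
The Brascamp-Lieb inequality for $\rho$ now completes the proof of Eq.~\eqref{poincare}.

The same convexity controls how $M$ depends on $w$. By Eq.~\eqref{U}, the derivative of $\mu^w(M)$ with respect to $2\pi^2w^2$, treated as a real parameter, is $-\mathrm{Cov}(M,1/I)$. On $G_\delta$ we have $\|\nabla M\|\leq C\sqrt{La}$ and $\|\nabla(1/I)\|\leq C\sqrt a\,L^{-3/2}$, so this covariance is at most $C/L$ in magnitude. Hence, for admissible $w$,
\begin{equation}\label{meanM}
|\mu^w(M)-\mu^0(M)|\leq CK(w)/a .
\end{equation}

\medskip
\noindent\textit{Phase slips.} We next connect neighboring sectors by an explicit path, in the spirit of Refs.~\cite{HKS,Cosco}. For a profile $\gamma(\xi)$ let $\mathcal F[\gamma]=\int[\frac12|\gamma'|^2+\frac14(|\gamma|^2-1)^2]d\xi$. The kink $\tanh(\xi/\sqrt2)$ has $a^{3/2}\mathcal F=\Delta$. Choose a smooth odd increasing approximation $k(\xi)$ to it, equal to $\pm1$ for large $|\xi|$, with $a^{3/2}\mathcal F[k]\leq(1+\eta)\Delta$. For $0\leq\vartheta\leq\pi$ set
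\begin{equation}
\gamma_\vartheta(\xi)=[\cos\vartheta+ik(\xi)\sin\vartheta]\,e^{-i\vartheta k(\xi/\Lambda)} .
\end{equation}
Each profile equals $1$ outside a fixed interval, $\gamma_0=1$, and $\gamma_\pi$ has unit modulus and winding number $-1$. Direct substitution gives $\mathcal F[\gamma_\vartheta]\leq\mathcal F[k]\sin^2\vartheta+O(1/\Lambda)$. We fix $\Lambda$ so large that $a^{3/2}\mathcal F[\gamma_\vartheta]\leq(\sin^2\vartheta+2\eta)\Delta$. The shifts $h_\vartheta(x)=\sqrt a\,[\gamma_\vartheta(\sqrt a\,x)-1]$ are supported on an arc $J$ of length $O(a^{-1/2})$.

Let $w$ and $w-1$ be admissible, and let $\eta'\leq\delta$ be a further small constant. Let $N$ be the set of fields in $G_\delta$ with winding number $w$ and with $|\psi-\sqrt a|\leq\eta'\sqrt a$ on $J$. Under $\mu^0$ the amplitude lies in $G_{\eta'/2}$ with probability tending to one, by Eqs.~\eqref{bad} and \eqref{expmoment}. Passing to the sector $w$ multiplies the weight of each amplitude by at least $e^{-2K(w)}$. In Eq.~\eqref{phase} the variation of $\theta$ across $J$ tends to zero in probability, because $|w||J|/L\to0$ and $|J|/a\to0$. Since $\theta_0$ is uniform,
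\begin{equation}
\mu(N)\geq c\,p(0)e^{-2K(w)}\geq e^{-3\eta\Delta}.
\end{equation}

Let $\nu_\vartheta$ be the law of $\psi+h_\vartheta$ when $\psi$ is drawn from $\mu$ conditioned on $N$. By the Cameron-Martin formula, its density relative to $\mu$ at $\psi+h_\vartheta$ is $e^X/\mu(N)$, where
\begin{align}
X=\int_J\big[&\tfrac12|h_\vartheta'|^2-(\psi-\sqrt a)\cdot h_\vartheta''\nonumber\\
&+V(\psi+h_\vartheta)-V(\psi)\big]dx .
\end{align}
On $N$ we have $X\leq a^{3/2}\{\mathcal F[\gamma_\vartheta]+O(\eta')\}$. Taking $\eta'$ small enough gives
\begin{equation}\label{density}
d\nu_\vartheta/d\mu\leq e^{(\sin^2\vartheta+6\eta)\Delta}.
\end{equation}
Since $|\partial_\vartheta\nu_\vartheta(f)|\leq\|\partial_\vartheta h_\vartheta\|\,\nu_\vartheta(\|\nabla f\|)$, it follows that
\begin{equation}
|\nu_\pi(f)-\nu_0(f)|^2\lesssim e^{(1+6\eta)\Delta}\mathcal E(f).
\end{equation}
The measures $\nu_0$ and $\nu_\pi$ are supported in $G_\delta$, with winding numbers $w$ and $w-1$. By Eqs.~\eqref{density} and \eqref{poincare}, both $|\nu_0(f)-\mu^w(f)|^2$ and $|\nu_\pi(f)-\mu^{w-1}(f)|^2$ are $\lesssim e^{6\eta\Delta}\mathcal E(f)$. We chain these bounds across the admissible sectors and use Eq.~\eqref{poincare} within each. For $0\leq f\leq1$ the result is
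\begin{equation}\label{gap}
\mathrm{Var}_\mu f\lesssim e^{(1+6\eta)\Delta}\mathcal E(f)+\tau^{-c}.
\end{equation}

\medskip
\noindent\textit{The fluctuation region.} For $|a|\leq a_1=\kappa a_f$ we need a cruder estimate that does not assume a well-formed condensate. We combine the canonical path method~\cite{JS} with the Maurey-Pisier rotation of two independent copies~\cite{Pisier}.

Draw $\Psi=(\psi,\tilde\psi)$ from $\mu\otimes\mu$, and let $e^{\varphi\Sigma}\Psi=(\psi\cos\varphi+\tilde\psi\sin\varphi,\,\tilde\psi\cos\varphi-\psi\sin\varphi)$. Put $\ell=a_1^{-1/2}$, let $d(x)$ be the distance from $x$ to a fixed point of the ring, and define
\begin{equation}
\varphi_s(x)=\frac\pi2\min\left\{1,\max\left[0,\frac{s-d(x)}{\ell}\right]\right\}.
\end{equation}
As $s$ runs from $0$ to $L/2+\ell$, the first component of $e^{\varphi_s\Sigma}\Psi$ changes from $\psi$ to $\tilde\psi$. At each $s$ the angle is $0$ or $\pi/2$ outside at most two arcs, each of length at most $\ell$.

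Let $\mathcal D_s$ be the density of $e^{\varphi_s\Sigma}\Psi$ relative to $\mu\otimes\mu$. Differentiating along the path and applying H\"older's inequality gives, for $\sup\|\nabla f\|\lesssim1$,
\begin{align}
\mu(|f-\mu f|)&\leq\frac C\ell\int\mathbb E\big[\mathcal D_s\|\nabla f(\psi)\|\,\|\tilde\psi\|\big]ds\nonumber\\
&\lesssim\sup_s\big(\mathbb E\,\mathcal D_s^{3/2}\big)^{2/3}\,\mathcal E(f)^{1/3}.\label{sweep}
\end{align}

To bound the density, let $F_2$ and $V_2$ be the free energy and potential summed over the two copies. Girsanov's formula gives $\mathbb E\,\mathcal D_s^{3/2}=\mathbb E\exp\frac12[F_2(e^{\varphi\Sigma}\Psi)-F_2(\Psi)]$, with $\varphi=\varphi_s$. After completing the square, this is $Z^{-2}$ times the path integral with action $\int(\frac12|\Psi'-\frac12\varphi'\Sigma\Psi|^2+\widetilde V)dx$, where
\begin{equation}
\widetilde V=\tfrac32V_2(\Psi)-\tfrac12V_2(e^{\varphi\Sigma}\Psi)-\tfrac38\varphi'^2|\Psi|^2 .
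\end{equation}
Outside the two arcs $\widetilde V=V_2$. The quartic part of $V_2$ lies between $|\Psi|^4/8$ and $|\Psi|^4/4$, so on the arcs $\widetilde V\geq|\Psi|^4/32-Ca_1^2$.

This lower bound is rotation invariant. The transfer kernel of an arc of length $\ell_j$ is therefore at most $e^{Ca_1^2\ell_j}$ times the kernel of $e^{-\ell_jH'}$ composed with a rotation, where $H'=-\frac12\nabla_\Psi^2+|\Psi|^4/32$. We apply H\"older's inequality for traces~\cite{Simon}, with exponent $L/\ell_j$ for each piece of the ring of length $\ell_j$. If the two arcs have total length $\ell'\leq2\ell$, then
\begin{equation}
\mathbb E\,\mathcal D_s^{3/2}\leq e^{Ca_1^2\ell}\left(\frac{\mathrm{Tr}\,e^{-LH'}}{Z^2}\right)^{\ell'/L}\leq e^{Ca_1^{3/2}}.
\end{equation}
The last step uses $Z\geq e^{-CLa_1^2}$ and $\mathrm{Tr}\,e^{-LH'}\leq C$. The final expression is $\tau^{C\kappa^{3/2}}$. We fix $\kappa$ small enough that Eq.~\eqref{sweep} gives
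\begin{equation}\label{crude}
\mu(|f-\mu f|)\lesssim\tau^{1/6}\mathcal E(f)^{1/3}.
\end{equation}

\medskip
\noindent\textit{Before the freeze-out.} We now return to Eq.~\eqref{master}, which implies $|dy/da|\lesssim(\mathrm{Var}_\mu u)^{1/2}$. By Jensen's inequality it also implies $\int\mathcal E(u)^q\,da\lesssim\tau^{-q}$ for $0<q\leq1$.

For $a\leq-1$ the Hessian of $F_a$ is at least $1$, so $\mathrm{Var}_\mu u\leq\mathcal E(u)$ and $y$ changes by $\lesssim\tau^{-1/2}$. For $-1\leq a\leq a_1$ we use $\mathrm{Var}_\mu u\leq\mu(|u-\mu u|)$ and Eq.~\eqref{crude}, and $y$ changes by $\lesssim\tau^{1/12-1/6}$. For $a_1\leq a\leq a_-$ we use Eq.~\eqref{gap}, in which $e^{(1+6\eta)\Delta}\leq\tau^{1-\delta}$, and the change is again negligible. Thus
\begin{equation}\label{early}
P(A)=y(a_-)+O(\tau^{-c}).
\end{equation}

\medskip
\noindent\textit{After the freeze-out.} Fix a $w$ that is admissible at $a_+$. It remains admissible afterward, because $K/\Delta$ decreases with $a$. Let $\Omega$ be the set of fields outside $B$ with winding number $w$, and define
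\begin{equation}
\chi(\psi)=\max\{0,\,1-\mathrm{dist}(\psi,\Omega)/r_0\},
\end{equation}
using the $L^2$ distance and $r_0=R^{-3/2}/C$. For large enough $C$, two fields outside $B$ that are within $r_0$ of each other differ pointwise by at most $1$, and so have the same winding number. Outside $B$, therefore, $\chi$ is the indicator of the winding number $w$, and $\nabla\chi=0$ almost everywhere.

We use this $\chi$ in Eqs.~\eqref{id1} and \eqref{id2}. By Eq.~\eqref{bad} and $p(w)\geq e^{-3\eta\Delta}$, the total variation distance between $m$ and $\mu^w$ is negligible. By Eq.~\eqref{tail}, the moments of $M$ under $m$ are $\lesssim1$. For $a\geq a_+$,
\begin{equation}
j\equiv\frac{\mu(\|\nabla\chi\|^2)}{\mu(\chi^2)}\lesssim e^{-(1-5\eta)\Delta}\leq\tau^{-1-\delta}.
\end{equation}
The remaining time is $\lesssim\tau$, so $\int j\,dt$ is negligible.

Let $Q=m(\|\nabla u\|^2)$. The middle term of Eq.~\eqref{id2} is at most $4\sqrt{jQ}\leq Q+4j$ in magnitude, and integrating that equation gives $\int Q\,dt\lesssim1$. The first term of Eq.~\eqref{id1} is at most $2\sqrt{jQ}$ in magnitude, so its time integral is negligible. For the second term we apply Eq.~\eqref{poincare} to $\chi u$, which equals $u$ on $\Omega$. This gives $\mathrm{Var}_mu\lesssim Q+j+\tau^{-c}$, so the time integral of the second term is negligible too.

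Hence $m(u)$ changes negligibly between $a_+$ and $a_e$. At $a_e$ it equals $1$ if $w\in A$ and $0$ otherwise, up to a negligible error. Averaging over the admissible sectors at $a_+$, we obtain
\begin{equation}\label{late}
y(a_+)=\sum_{w\in A}p(w)\Big|_{a=a_+}+O(\tau^{-c}).
\end{equation}

\medskip
\noindent\textit{The freeze-out window.} For $a_-\leq a\leq a_+$ we make no assumption about the phase-slip rate. Splitting the covariance in Eq.~\eqref{master} over admissible sectors gives
\begin{align}
\frac{dy}{da}={}&\sum_wp(w)\mu^w(u)\,[\mu^w(M)-\mu(M)]\nonumber\\
&+\sum_wp(w)\,\mathrm{Cov}_{\mu^w}(M,u)+O(\tau^{-c}).
\end{align}
The second sum is $\lesssim\mathcal E(u)^{1/2}$ by Eq.~\eqref{poincare}, so its integral is negligible. By Eqs.~\eqref{meanM} and \eqref{expmoment}, the bracket in the first sum is at most $C[1+K(w)]/a+O(\tau^{-c})$ in magnitude.

The weights $q(w)=p(w)\mu^w(u)$ satisfy $q\leq p$ and have a total $y_1\leq y$. Jensen's inequality and Eq.~\eqref{expmoment} give
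\begin{equation}
\sum_wq(w)K(w)\leq4y_1\ln\frac{\sum_wq(w)e^{K(w)/4}}{y_1}\leq4y_1\ln\frac C{y_1}.
\end{equation}
Since $y\ln(e/y)$ increases on $[0,1]$, we arrive at
\begin{equation}\label{osgood}
\left|\frac{dy}{da}\right|\leq\frac Ca\,y\ln\frac ey+r(a),
\end{equation}
where $r\geq0$ has a negligible integral over the window.

Set $z(a)=y(a)+\int_a^{a_+}r$. As long as $z<1$, Eq.~\eqref{osgood} shows that $\ln\ln(e/z)$ decreases at a rate of at most $C/a$. The integral of this rate over the window is $O(\delta)$. Therefore
\begin{equation}\label{relation}
y(a_+)\leq e^{C\delta}y(a_-)^{1-C\delta}+O(\tau^{-c}).
\end{equation}
Running the argument in the opposite direction gives the same inequality with $a_+$ and $a_-$ interchanged.

Finally we compare $p$ at $a_+$ with $\Gamma$. Write $K_f=w^2/2v$. By Eqs.~\eqref{weights} and \eqref{expmoment}, the ratio $p(w)/\Gamma(w)$ lies between $e^{-C\delta(1+K_f)}$ and $e^{C\delta(1+K_f)}$. The average of $e^{K_f/4}$ is bounded under both distributions. H\"older's inequality then gives $p(A)\leq e^{C\delta}\Gamma(A)^{1-C\delta}$, and the same with $p$ and $\Gamma$ interchanged. Combining this with Eqs.~\eqref{early}, \eqref{late} and \eqref{relation}, we find
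\begin{align*}
P(A)&\leq e^{C\delta}\Gamma(A)^{1-C\delta}+O(\tau^{-c}),\\
\Gamma(A)&\leq e^{C\delta}P(A)^{1-C\delta}+O(\tau^{-c}).
\end{align*}
Solving the second inequality for $P(A)$ gives the lower bound in Eq.~\eqref{main}, and the proof is complete.

\section{Conclusion}\label{sec:conclusion}

We have determined the asymptotic distribution of spontaneous currents in the nonlinear SLGE for slow quenches at fixed noise strength. The winding number stays in equilibrium through the Kibble-Zurek time and freezes when the phase-slip barrier reaches $\ln\tau$. A single discrete Gaussian then describes the random-walk regime, the finite-size crossover and the rare-current limit, with no evaluation time to be fitted. The mean square winding number depends on the quench time through $(\ln\tau)^{2/3}$ rather than through a power law. A quantitative comparison with experiments on fermionic rings will require the subleading corrections to $a_f$, as well as a treatment of transverse modes and inter-ring coupling.

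\end{document}
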